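\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=4cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thmX}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{notations}{Notation}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\HH}{\mathbf H}
\newcommand{\DM}{\mathbf{DM}}
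\newcommand{\Hgp}{\mathbf H^{\mathrm{fr},\mathrm{gp}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Pair}{\mathrm{Pair}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\nis}{\mathrm{nis}}
\newcommand{\zar}{\mathrm{zar}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\zf}{\mathrm{zf}}
\newcommand{\zb}{\mathrm{zb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Zariski descent for framed motives over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14F42}
\keywords{framed correspondences, Voevodsky motives, Zariski topology, \'etale excision, henselian rings}

\begin{abstract}
Let $S$ be a quasi-compact quasi-separated scheme. We prove that an $\A^1$-invariant Zariski sheaf of spectra with framed transfers on $\Sm_S$ is a Nisnevich sheaf as soon as it is excisive for the Nisnevich squares pulled back from open subschemes of $S$. So $\SH(S)\simeq\SH^\fr_\zb(S)$ for a topology $\zb$ that, in positive dimension, is strictly weaker than the Zariski fibre topology of Druzhinin and Sosnilo. For noetherian $S$ we show that each of the equivalences
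\[
\SH^\fr_\nis(S)\simeq\SH^\fr_\zar(S),\qquad \DM_\nis(S)\simeq\DM_\zar(S)
\]
holds if and only if all local rings of $S$ are henselian. For group-like framed motivic spaces the Zariski topology is enough if and only if $\dim S\leq 0$. For all framed motivic spaces it is not enough over any non-empty base.
\end{abstract}

\maketitle

\section*{Introduction}

Motivic categories with transfers are defined by Nisnevich descent, but transfers and $\A^1$-invariance make a part of this condition redundant. Over a perfect field this goes back to Voevodsky's comparison of Zariski and Nisnevich cohomology \cite[Theorem 5.7]{Voe}. The strongest result over a base that we know of is due to Druzhinin and Sosnilo \cite[Theorem 2]{DS}: if $S$ is separated, noetherian and of finite Krull dimension, then
\begin{equation}\label{eq:DS}
\Hgp_\nis(S)\simeq\Hgp_\zf(S).
\end{equation}
The Zariski fibre topology $\zf$ adds to the Zariski topology the trivial fibre topology of \cite{DKO}. Thus one imposes excision for the \'etale neighbourhoods of $X\times_SZ$ in $X$, for every smooth $S$-scheme $X$ and every closed $Z\subset S$. Over a field this adds nothing. In positive dimension the authors of \cite{DS} expect that the Zariski topology alone does not give $\DM(S)$, and that $\zf$ is its weakest enlargement with a localisation theorem. They also expect \eqref{eq:DS} to extend to quasi-compact quasi-separated (qcqs) schemes.

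\subsubsection{}
We show that for the stable categories the \'etale neighbourhoods are needed in the base only. The \emph{Zariski base topology} $\zb$ on $\Sm_S$ is generated by the Zariski squares and the squares $X\times_SR$, where $R$ is a Nisnevich square over an open subscheme of $S$. We have
\[
\zar\subset\zb\subset\zf\subset\nis,
\]
and the middle inclusion is strict whenever $\dim S>0$. For a closed subset $Z\subset X$ put $F(X,Z)=\fib(F(X)\to F(X-Z))$.

\begin{thmX}[Theorem \ref{th:excision} and Corollary \ref{cor:stable}]\label{th:A}
Let $S$ be a qcqs scheme and $F\in\Hgp_\zb(S)$. Then $F(X,Z)\simeq F(X',Z')$ for every \'etale neighbourhood $(X',Z')\to(X,Z)$ in $\Sm_S$, and $\Omega F$ is a Nisnevich sheaf. Consequently,
\[
\SH^{S^1,\fr}_\nis(S)\simeq\SH^{S^1,\fr}_\zb(S),\qquad
\SH(S)\simeq\SH^{\fr}_\nis(S)\simeq\SH^\fr_\zb(S).
\]
If $S$ is noetherian, then also $\DM^\eff_\nis(S)\simeq\DM^\eff_\zb(S)$ and $\DM_\nis(S)\simeq\DM_\zb(S)$.
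\end{thmX}

In particular, $\SH^\fr_\zb$ inherits the localisation theorem of \cite{Hoy}. So for stable categories with transfers $\zf$ is not the weakest topology with this property.

\subsubsection{}
The best conceivable statement would have $\zar$ in place of $\zb$. We determine the noetherian schemes for which it is true.

\begin{thmX}[Theorem \ref{th:zar}]\label{th:B}
Let $S$ be a noetherian scheme, and let $\mathbf C$ be any one of $\SH^{S^1,\fr}$, $\SH^\fr$, $\DM^\eff$, $\DM$. Then $\mathbf C_\nis(S)\simeq\mathbf C_\zar(S)$ if and only if all local rings of $S$ are henselian.
\end{thmX}

For connected separated $S$, the condition says that $S$ is the spectrum of a henselian local ring of dimension at most one. For example, $\DM_\zar$ agrees with $\DM_\nis$ over $\ZZ_p$ and $k[[t]]$, and differs from it over $\ZZ$, $\ZZ_{(p)}$ and $k[[t_1,t_2]]$. This proves the expectation of \cite{DS} about $\DM_\zar(S)$ outside one class of one-dimensional schemes, and disproves it on that class.

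The unstable categories behave differently. The next theorem shows that the loop functor in Theorem \ref{th:A} cannot be omitted.

\begin{thmX}[Theorem \ref{th:unstable}]\label{th:C}
Let $S$ be a non-empty qcqs scheme.
\begin{enumerate}
\item $\Hgp_\nis(S)\simeq\Hgp_\zf(S)$.
\item For $\tau=\zar$ or $\tau=\zb$, we have $\Hgp_\nis(S)\simeq\Hgp_\tau(S)$ if and only if $\dim S=0$.
\item The embedding $\HH^\fr_\nis(S)\to\HH^\fr_\zf(S)$ is not an equivalence.
\end{enumerate}
\end{thmX}

Part (1), and with it the sufficiency in (2), follows from \eqref{eq:DS} by a limit argument. Nothing else in the text depends on \cite{DS}.

\subsubsection{}
The proof of \eqref{eq:DS} reduces to fields by localisation and then uses the \'etale excision theorems of \cite{GP,DP,DK}. The proof of Theorem \ref{th:A} uses neither step. We first prove excision for neighbourhoods that are open in an $S$-smooth scheme cut out in $\A^1_X$ by a monic polynomial. We then reduce to this case by a presentation lemma that is Nisnevich local on $S$ but only Zariski local on $X\times\A^m$.

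Linear homotopies between equations of divisors are a standard tool from \cite{Voe,GP}. The use of polynomials of coprime degrees to deal with finite residue fields follows \cite{DK} and \cite[Appendix B]{EHKSY}. The presentation lemma uses the classical contraction of fibre components of a relative curve, as in \cite[\S6.7]{BLR}. Related presentation lemmas are proved in \cite{Kai,SS,DHKY}. They replace $X$ by a Nisnevich neighbourhood, which is not allowed in our problem.

\subsection*{Structure of the text}
Section \ref{sect:pairs} sets up framed correspondences of pairs, and Section \ref{sect:zb} treats the topology $\zb$. In Section \ref{sect:mono} we prove excision for a class of schemes that we call monogenic. Section \ref{sect:pres} shows that there are enough of them. Theorem \ref{th:A} is proved in Section \ref{sect:main}, and Theorems \ref{th:B} and \ref{th:C} in Section \ref{sect:sharp}.

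\begin{notations}\leavevmode
\begin{enumerate}
\item Base schemes are qcqs. $\Sm_S$ is the category of smooth separated finitely presented $S$-schemes. Separatedness has no effect on the Nisnevich-local categories. We write $X_T=X\times_ST$, and $V(f)$ for the zero scheme of $f$.
\item A \emph{Nisnevich neighbourhood} of $s\in S$ is an affine scheme $T$, \'etale over $S$, with a lift of $\Spec k(s)\to S$. We regard the fibre $X_s$ as a fibre of $X_T$.
\item $\Corr^\fr_S$ is the $\infty$-category of framed correspondences on $\Sm_S$ \cite{EHKSY}. For noetherian $S$, $\Cor_S$ is the category of finite correspondences \cite[\S9]{CD}. Pushing forward the cycle of a finite flat scheme defines a functor $\Corr^\fr_S\to\Cor_S$, see \cite[\S5.3]{EHKSY} and \cite[\S3]{SV}.
\item A presheaf on one of these categories is $\A^1$-invariant, or a $\tau$-sheaf, if its restriction to $\Sm_S$ is. $\HH^\fr_\tau(S)$ consists of the $\A^1$-invariant $\tau$-sheaves of spaces on $\Corr^\fr_S$, and $\Hgp_\tau(S)$ of the group-like ones.
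\item $\SH^{S^1,\fr}_\tau(S)$ and $\DM^\eff_\tau(S)$ consist of the $\A^1$-invariant $\tau$-sheaves of spectra on $\Corr^\fr_S$ and on $\Cor_S$. Objects of $\SH^\fr_\tau(S)$ and $\DM_\tau(S)$ are sequences $(F_n)_{n\geq0}$ of such sheaves with equivalences $F_n\simeq\Omega_{\Gm}F_{n+1}$.
\item The formula $\mathbf C_\nis(S)\simeq\mathbf C_\tau(S)$ always means that the natural fully faithful embedding is an equivalence.
\end{enumerate}
\end{notations}

\section{Framed correspondences of pairs}\label{sect:pairs}

\subsection{Theories with supports}

\begin{definition}
A \emph{pair} $(X,Z)$ consists of $X\in\Sm_S$ and a closed subset $Z$ with quasi-compact complement. A morphism $(X,Z)\to(Y,Z_Y)$ in the category $\Pair_S$ is an element of $\pi_0\Corr^\fr_S(X,Y)$ whose span $X\xleftarrow{u}T\xrightarrow{v}Y$ satisfies $v^{-1}(Z_Y)\subset u^{-1}(Z)$. Morphisms are added by disjoint union.

An \emph{\'etale neighbourhood} $p\colon(X',Z')\to(X,Z)$ is an \'etale morphism of schemes with $Z'=p^{-1}(Z)$ such that $X'\times_XZ\to Z$ is an isomorphism. This does not depend on the scheme structure chosen on $Z$.
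\end{definition}

\begin{definition}
A \emph{theory with supports} is a presheaf of abelian groups $h$ on $\Pair_S$ with the following properties.
\begin{itemize}
\item[(Add)] $(\alpha+\beta)^*=\alpha^*+\beta^*$ for parallel morphisms $\alpha,\beta$.
\item[(Htp)] $h(X,Z)\to h(\A^1_X,\A^1_Z)$ is bijective.
\item[(Exc)] $h(X,Z)\to h(U,Z)$ is bijective for every quasi-compact open $U\supset Z$.
\end{itemize}
\end{definition}

These properties give $h(Y,\emptyset)=h(\emptyset,\emptyset)=0$. Hence a morphism with $v^{-1}(Z_Y)=\emptyset$ induces zero, since it factors through $(Y-Z_Y,\emptyset)$.

\begin{lemma}\label{lm:theory}
For $F\in\Hgp_\zar(S)$ and $i\geq0$, the groups $\pi_iF(X,Z)$ form a theory with supports.
\end{lemma}
\begin{proof}
The map $\Corr^\fr_S(X-Z,Y-Z_Y)\to\Corr^\fr_S(X-Z,Y)$ is an inclusion of connected components. So $\Pair_S$ is the homotopy category of the full subcategory of the arrow category of $\Corr^\fr_S$ spanned by the open immersions. On this subcategory $F(X,Z)$ is a functor with group-like values that takes finite sums to products. This gives (Add). The other two properties follow from $\A^1$-invariance and Zariski descent.
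\end{proof}

\subsection{Correspondences defined by polynomials}

Let $f\in\cO(X)[t]$. Let $T$ be an open and closed subscheme of $V(f)\subset\A^1_X$ that is finite flat over $X$, and let $v\colon T\to Y$ be an $S$-morphism. The class of $f$ trivialises the conormal sheaf of $T$ in $\A^1_X$. So we get a normally framed correspondence in the sense of \cite{EHKSY}, and hence an element
\[
\langle T,f,v\rangle\in\pi_0\Corr^\fr_S(X,Y).
\]
It is additive in $T$, and compatible with base change in $X$ and with morphisms of schemes out of $Y$. It depends on $f$ only through its class in the conormal sheaf. For $c\in\cO(X)$, the element $\langle V(t-c),t-c,v\rangle$ is the morphism of schemes $X\cong V(t-c)\to Y$.

For a point $x\in X$ we denote by $\xi_m(x)$ the generic point of the fibre of $\A^m_X\to X$ over $x$.

\begin{lemma}\label{lm:generic}
Let $G$ be an additive $\A^1$-invariant presheaf of abelian groups on $\Corr^\fr_S$, and let $x\in X\in\Sm_S$. Then the map of Zariski stalks $G_x\to G_{\xi_m(x)}$ is injective.
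\end{lemma}
\begin{proof}
By induction we may take $m=1$. For monic $f$, write $\langle f\rangle$ for the endomorphism $\langle V(f),f,\pr\rangle$ of $X$. Linear interpolation shows that $\langle f\rangle^*$ depends only on $\deg f$. For even $n>0$ we have
\[
\langle(t+1)t^n\rangle=\id+\langle V(t^n),(t+1)t^n,\pr\rangle .
\]
The homotopy $\langle V(t^n),(\lambda t+1)t^n,\pr\rangle$, with parameter $\lambda$, joins the last term to $\langle t^n\rangle$. Therefore $\langle f_1\rangle^*-\langle f_0\rangle^*=\id$ for all monic $f_0,f_1$ of degrees $n$ and $n+1$.

Let $\gamma\in G(X)$ vanish on an open neighbourhood $U\subset\A^1_X$ of $\xi_1(x)$. After shrinking $X$, there is a monic $w$ of even positive degree that vanishes on the finite set $\A^1_x-U$. The finite $X$-schemes $V(w+1)$ and $V(tw+1)$ have their fibres over $x$ in $U$. So they lie in $U$ after a further shrinking of $X$. Then $\langle w+1\rangle$ and $\langle tw+1\rangle$ factor through $U\to X$, and
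$\gamma=\langle tw+1\rangle^*\gamma-\langle w+1\rangle^*\gamma=0$.
\end{proof}

\section{Zariski base topology}\label{sect:zb}

We identify an \'etale neighbourhood $p\colon(X',Z')\to(X,Z)$ with the Nisnevich square formed by $X$, $X'$, $X-Z$ and $X'-Z'$. A presheaf is \emph{$p$-excisive} if it takes this square to a cartesian one.

\begin{definition}
An \'etale neighbourhood $p$ is called
\begin{itemize}
\item a \emph{Zariski square} if $p$ is an open immersion;
\item a \emph{base square} if it is a base change of an \'etale neighbourhood of a pair $(S_1,Z_1)$, where $S_1$ is a quasi-compact open subscheme of $S$;
\item a \emph{$\tf$-square} if $p$ is affine and $X-Z$ is the preimage of a quasi-compact open subscheme of $S$.
\end{itemize}
The topology $\zb$ is the cd-topology defined by the Zariski squares and the base squares. The topology $\zf$ of \cite{DS} is defined by the Zariski squares and the $\tf$-squares.
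\end{definition}

Zariski locally on $S_1$, an \'etale neighbourhood of $(S_1,Z_1)$ contains an affine one. So $\zb\subset\zf$.

For $\tau=\zar,\zb,\zf,\nis$ the defining squares are stable under base change, and their diagonal squares are Zariski squares. By Voevodsky's criterion \cite[Theorem 3.2.5]{AHW}, a presheaf $F$ is a $\tau$-sheaf if and only if $F(\emptyset)\simeq*$ and $F$ is excisive for the defining squares. Hence for any $g\colon S'\to S$ the functor $g_*F=F(-\times_SS')$ preserves $\tau$-sheaves. It also preserves transfers, $\A^1$-invariance and group-like objects, and it commutes with $\Omega_{\Gm}$.

\begin{lemma}\label{lm:trivial}
If all local rings of $S$ are henselian, then $\zb=\zar$. If $\dim S=0$, then $\zf=\zar$.
\end{lemma}
\begin{proof}
In the first case an \'etale neighbourhood of $(S_1,Z_1)$ has a section near each point of $Z_1$. In the second case quasi-compact open subsets of $S$ are closed. So in a $\tf$-square the subset $Z$ is open, and $p$ has a section over it.
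\end{proof}

\begin{lemma}\label{lm:cover}
Let $S$ be noetherian and $X\in\Sm_S$. For each $x\in X$, let $S_x$ be a Nisnevich neighbourhood of the image of $x$ in $S$, and let $U_x$ be an open neighbourhood of $x$ in $X_{S_x}$. Then $\{U_x\to X\}$ is a $\zb$-covering.
\end{lemma}
\begin{proof}
Let $S^\circ\subset S$ be the largest open subscheme such that the family restricts to a $\zb$-covering of $X_{S^\circ}$. Suppose $S^\circ\neq S$, and let $s$ be a generic point of $S-S^\circ$. The fibre $X_s$ is covered by finitely many $U_x$ with $x\in X_s$. Let $T$ be a Nisnevich neighbourhood of $s$ that refines the corresponding $S_x$. Let $U\subset X_T$ be the union of the preimages of these $U_x$.

Choose an open $S_1\ni s$ such that the reduced scheme $Z_1=S_1-S^\circ$ is integral with generic point $s$. After replacing $T$ and $S_1$ by open neighbourhoods of $s$, the morphism $T\to S_1$ is an \'etale neighbourhood of $(S_1,Z_1)$. The image of $X_{Z_1}-U$ in $Z_1$ is constructible and does not contain $s$. So after shrinking $S_1$ we have
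\[
X_T=U\cup(X_T\times_SS^\circ).
\]
Thus our family restricts to a covering of $X_T$ and to a covering of $X_{S_1\cap S^\circ}$. These two schemes form a $\zb$-covering of $X_{S_1}$. Hence $S_1\subset S^\circ$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lm:approx}
Let $\tau$ be $\zb$ or $\zf$, and fix one of the following assertions about $F\in\Hgp_\tau(S)$ and an \'etale neighbourhood $p\colon(X',Z')\to(X,Z)$:
\[
\text{\rm(a) } F(X,Z)\to F(X',Z')\text{ is an equivalence};\qquad \text{\rm(b) } F\text{ is $p$-excisive}.
\]
If it holds for all $F$ and $p$ whenever $S$ is affine of finite type over $\ZZ$, then it holds for all $S$, $F$ and $p$.
\end{lemma}
\begin{proof}
Each assertion says that a certain map of Zariski sheaves on $X$ is an equivalence on global sections. It is enough to check this on the quasi-compact open subschemes of $X$ that lie over an affine open subscheme of $S$. So let $S=\Spec A$. By \cite[IV, 8.8.2, 8.10.5, 17.7.8]{EGA}, $p$ is the base change of an \'etale neighbourhood $p_0$ along $g\colon S\to\Spec A_0$, for some finitely generated subring $A_0\subset A$. The assertion for $(F,p)$ is the assertion for $(g_*F,p_0)$.
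\end{proof}

\section{Excision theorem for monogenic schemes}\label{sect:mono}

Throughout this section $h$ is a theory with supports over $S$.

\subsection{Finite neighbourhoods}

\begin{proposition}\label{prop:finite}
Let $(X,Z)$ be a pair. Let $f\in\cO(X)[t]$ have invertible leading coefficient, and suppose that $Y=V(f)$ is smooth over $S$. Let $z\in\cO(X)$ be such that $f(z)$ vanishes at every point of $Z$, and $f'(z)$ at no point of $Z$. Denote the projection by $q\colon Y\to X$, and put $Z_0=q^{-1}(Z)\cap V(t-z)$. Then
\[
q^*\colon h(X,Z)\to h(Y^\circ,Z_0)
\]
is bijective for every quasi-compact open $Y^\circ\subset Y$ with $Y^\circ\cap q^{-1}(Z)=Z_0$.
\end{proposition}
\begin{proof}
By (Exc) we may assume that $f'(z)$ is invertible. After translating $t$ and scaling $f$, we have $z=0$ and
\[
f=tg-a,\qquad g=1-tg_1,
\]
where $g_1\in\cO(X)[t]$, and $a\in\cO(X)$ vanishes on the set $Z$. Then $q^{-1}(Z)=Z_0\sqcup Z_1$ with $Z_1=q^{-1}(Z)\cap V(g)$. By (Exc), the claim is that the map
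\[
q^\natural\colon h(X,Z)\xrightarrow{q^*}h(Y-Z_1,Z_0)\cong h(Y,Z_0)
\]
is bijective. We show that its inverse is $\theta^*$, where $\theta=\langle Y,f,\id\rangle\colon(X,Z)\to(Y,Z_0)$.

\emph{Step 1: $\theta^*q^\natural=\id$.} Consider the scheme
\[
W=V\bigl(e(1-e)-aw\bigr)\subset\A^2_X,
\]
where $e,w$ are the coordinates. The projection $\rho\colon W\to X$ is smooth. Indeed, the partial derivatives of the equation are $1-2e$ and $-a$, and $(1-2e)^2=1-4aw$ on $W$. We have $\rho^{-1}(Z)=W_0\sqcup W_1$, where $e=i$ on $W_i$. As above we get a map
\[
\rho^\natural\colon h(X,Z)\to h(W-W_1,W_0)\cong h(W,W_0).
\]

Let $\lambda$ be the coordinate on $\A^1_X$. The scheme $H=V(tg-\lambda a)$ is finite flat over $\A^1_X$. On $H$ we have $tg_1(1-tg_1)=tg\cdot g_1=a\cdot\lambda g_1$. So the formula $(e,w)=(tg_1,\lambda g_1)$ defines an $X$-morphism $\mu\colon H\to W$, and we obtain
\[
\eta=\langle H,tg-\lambda a,\mu\rangle\colon(\A^1_X,\A^1_Z)\to(W,W_0).
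\]
Let $\eta_0,\eta_1$ be its restrictions to $\lambda=0,1$. By (Htp), $\eta_0^*=\eta_1^*$.

For $\lambda=1$ we have $\eta_1=\mu_1\circ\theta$, where $\mu_1\colon Y\to W$ is the restriction of $\mu$. This $X$-morphism takes $Z_0$ to $W_0$ and $Z_1$ to $W_1$. Hence $\mu_1^*\rho^\natural=q^\natural$, and $\eta_1^*\rho^\natural=\theta^*q^\natural$.

For $\lambda=0$ the scheme $H$ becomes $V(t)\sqcup V(g)$. The part $V(g)$ maps to the locus $e=1$, so it induces zero. Since $tg\equiv t \bmod t^2$, the part $V(t)$ is the section $(e,w)=(0,0)$ of $W-W_1\to X$. Hence $\eta_0^*\rho^\natural=\id$. This completes Step 1.

\emph{Step 2: $q^\natural\theta^*=\id$.} Let $j\colon Y_1\to Y$ be the inclusion of the open part of $Y-Z_1$ on which $f'$ is invertible. The morphism $qj$ is \'etale. So $Y_2=Y_1\times_XY$ is \'etale over $Y$, and hence smooth over $S$. Thus Step 1 applies to the pair $(Y_1,Z_0)$ and the pullback of $f$. It gives
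\[
\theta_2\colon(Y_1,Z_0)\to(Y_2,Z_{00}),\qquad \theta_2^*\circ\pr_1^\natural=\id,
\]
where $Z_{00}=\pr_2^{-1}(Z_0)$. By base change, $\theta\circ qj=\pr_2\circ\theta_2$.

The diagonal $Y_1\to Y_2$ is an open immersion. Its image contains $Z_{00}$, because both $t$-coordinates vanish on $Z_{00}$. Restricting to the diagonal and using (Exc), we find $\pr_2^*=\pr_1^\natural j^*$. Therefore
\[
j^*q^\natural\theta^*=(qj)^*\theta^*=\theta_2^*\pr_2^*=\theta_2^*\pr_1^\natural j^*=j^*.
\]
The claim follows, since $j^*$ is bijective by (Exc).
\end{proof}

\subsection{Monogenic schemes}
In this subsection $S$ is noetherian.

\begin{definition}\label{def:mono}
A scheme $X\in\Sm_S$ is \emph{monogenic} if there are an open subscheme $\Theta\subset\A^n_S$, a monic $f\in\cO(\Theta)[t]$ such that $V(f)$ is smooth over $S$, and an open immersion $X\subset V(f)$ over $S$ such that the projection $\pi\colon X\to\Theta$ is \'etale.
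\end{definition}

The essential requirement is that the whole of $V(f)$ is smooth over $S$. If $X$ is monogenic, then so are $\A^1_X$ and all open subschemes of $X$.

\begin{corollary}\label{cor:graph}
Let $X,\Theta,\pi$ be as in Definition \ref{def:mono}. Let $\psi\colon M\to\Theta$ be a smooth morphism in $\Sm_S$, let $Z_M\subset M$ be a closed subscheme, and let $\zeta\colon Z_M\to X$ be a lift of $\psi|_{Z_M}$. Suppose that the function $\zeta^*t$ extends to $M$. Let $Z_N$ be the graph of $\zeta$.

Then $Z_N$ has an open neighbourhood $N\subset M\times_\Theta X$ in which it is the preimage of $Z_M$. For any such $N$, the \'etale neighbourhood $(N,Z_N)\to(M,Z_M)$ induces an isomorphism on $h$.
\end{corollary}
\begin{proof}
A section of a separated \'etale morphism is open and closed, so $N$ exists. The scheme $V(\psi^*f)=M\times_\Theta V(f)$ is smooth over $V(f)$, and hence over $S$. The function $f'$ is invertible on $X$. So Proposition \ref{prop:finite} applies, with $z$ an extension of $\zeta^*t$.
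\end{proof}

We say that two morphisms \emph{agree modulo} an ideal $J$ if their restrictions to $V(J)$ are equal. We use three elementary facts about morphisms $\phi,\phi'\colon M\to X$ in $\Sm_S$.
\begin{enumerate}
\item[(i)] If they agree modulo $J^2$, then their differentials agree at the points of $V(J)$. So if $\phi$ is smooth or \'etale, then so is $\phi'$ near $V(J)$.
\item[(ii)] If they agree modulo $J^2$, and $\phi^{-1}(Z)=V(J)$ for a closed subscheme $Z\subset X$, then $\phi'^{-1}(Z)=V(J)$ near $V(J)$. This is Nakayama's lemma.
\item[(iii)] If they agree modulo $J$, and their composites with an \'etale morphism agree modulo $J^2$, then they agree modulo $J^2$.
\end{enumerate}
An ideal and its inverse images are denoted by the same letter.

\begin{lemma}[Rigidity]\label{lm:rigidity}
Let $X$ be monogenic and $Z\subset X$ a closed subscheme. Let $\phi_0,\phi_1\colon M\to X$ be \'etale morphisms with $\phi_0^{-1}(Z)=\phi_1^{-1}(Z)=Z_M=V(J)$. If they agree modulo $J^2$, then
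\[
\phi_0^*=\phi_1^*\colon h(X,Z)\to h(M,Z_M).
\]
\end{lemma}
\begin{proof}
Put $\phi=\phi_0\circ\pr\colon\A^1_M\to X$, and
\[
\psi=(1-\lambda)\,\pi\phi_0+\lambda\,\pi\phi_1\colon\A^1_M\to\A^n_S.
\]
Then $\psi$ agrees with $\pi\phi$ modulo $J^2$. By (i), it restricts to a smooth morphism $U\to\Theta$ on an open neighbourhood $U$ of $\A^1_{Z_M}$. Apply Corollary \ref{cor:graph} with $\zeta$ the restriction of $\phi$. We obtain an open $N\subset U\times_\Theta X$ with projections
\[
q\colon(N,Z_N)\to(U,\A^1_{Z_M}),\qquad r\colon N\to X.
\]
By that corollary, (Exc) and (Htp), the map $(\pr\circ q)^*\colon h(M,Z_M)\to h(N,Z_N)$ is bijective. By (iii), $r$ agrees with $\phi q$ modulo $J^2$. So by (ii) we may shrink $N$ to have $r^{-1}(Z)=Z_N$.

For $i=0,1$, the formula $\sigma_i=((i,\id),\phi_i)$ defines a morphism $(M^\circ,Z_M)\to(N,Z_N)$ on a small open neighbourhood $M^\circ$ of $Z_M$. Both composites $\pr\circ q\circ\sigma_i$ equal the inclusion of $M^\circ$. Hence $\sigma_0^*=\sigma_1^*$. Since $r\sigma_i=\phi_i|_{M^\circ}$, the claim follows by (Exc).
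\end{proof}

\begin{proposition}\label{prop:mono}
Let $p\colon(X',Z')\to(X,Z)$ be an \'etale neighbourhood. Suppose that $X$ is affine and that $X$ and $X'$ are monogenic. Then $p^*\colon h(X,Z)\to h(X',Z')$ is bijective.
\end{proposition}
\begin{proof}
Let $I$ be the ideal of $Z$. The morphism $p$ is an isomorphism over $V(I^2)$; let $\iota\colon V(I^2)\to X'$ be its inverse. Let $\pi'\colon X'\to\Theta'\subset\A^n_S$ and $t\in\cO(X')$ be given by Definition \ref{def:mono}. Since $X$ is affine, $\iota^*t$ extends to $X$, and $\pi'\iota$ extends to $\psi\colon X\to\A^n_S$. Then $\psi p$ agrees with $\pi'$ modulo $I^2$. So $\psi$ is \'etale along $Z$ by (i). We replace $X$ by an open neighbourhood of $Z$, and $X'$ by its preimage, so that $\psi$ becomes an \'etale morphism $X\to\Theta'$.

Apply Corollary \ref{cor:graph} to the monogenic scheme $X'$ and the morphisms $\psi$ and $\iota|_Z$. It gives an open $Y\subset X\times_{\Theta'}X'$ with \'etale projections
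\[
q\colon(Y,Z_Y)\to(X,Z),\qquad r\colon Y\to X',
\]
such that $q^*$ is bijective. By (iii), $r$ agrees with $\iota q$ modulo $I^2$. Hence $p\circ r$ agrees with $q$ modulo $I^2$. By (ii), we may shrink $Y$ to have $r^{-1}(Z')=Z_Y$. Lemma \ref{lm:rigidity} for $X$ now gives
\begin{equation}\label{eq:first}
r^*p^*=q^*.
\end{equation}

Next let $Y'=X'\times_{p,X,q}Y$, with projections $q'\colon Y'\to X'$ and $p'\colon Y'\to Y$. This is an open subscheme of $X'\times_{\psi p,\Theta',\pi'}X'$. So $q'^*$ is bijective by Corollary \ref{cor:graph}, applied to $\psi p$ and the inclusion of $Z'$. Modulo $I^2$ we have $rp'=\iota qp'=\iota pq'=q'$. Lemma \ref{lm:rigidity} for $X'$ gives
\begin{equation}\label{eq:second}
p'^*r^*=q'^*.
\end{equation}
The map $r^*$ is surjective by \eqref{eq:first} and injective by \eqref{eq:second}. So $p^*$ is bijective by \eqref{eq:first}.
\end{proof}

\section{Presentation lemma}\label{sect:pres}

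Throughout this section $S$ is affine and noetherian.

\subsection{Relative curves}

\begin{lemma}\label{lm:curve}
Let $B$ be an affine noetherian scheme and $C\to B$ a smooth quasi-affine morphism of relative dimension one. Let $D\subset C$ be a closed subscheme that is finite \'etale over $B$. Let $c\in C-D$ be a point over $b\in B$ whose connected component in $C_b$ meets $D$.

Then there are an open neighbourhood $\widetilde C\subset C$ of $c$, an open subscheme $\Theta\subset\A^1_B$, and a finite flat $B$-morphism $\pi\colon\widetilde C\to\Theta$ that is \'etale at $c$.
\end{lemma}
\begin{proof}
The conclusion spreads out from $\cO_{B,b}$. So assume that $B$ is local with closed point $b$. Embed $C$ as an open subscheme in a projective $B$-scheme $\overline C$. Then $D$ is an effective Cartier divisor on $\overline C$. Since $D$ is affine, the maps
\[
H^1(\overline C,\cO((n-1)D))\to H^1(\overline C,\cO(nD))
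\]
are surjective. These modules are noetherian, so the maps are bijective for large $n$. For such $n$ every section of $\cO(nD)|_D$ lifts to $\overline C$. As $D$ is semilocal, we get a section of $\cO(nD)$ without zeros on $D$. Together with the canonical section, it defines a proper morphism $\varphi\colon\overline C\to\PP^1_B$ with $\varphi^{-1}(\infty_B)=D$ as sets.

The points of $D$ are isolated in their fibres under $\varphi$. So is $c$: its component in $C_b$ is an irreducible curve, open in $\overline C_b$, on which $\varphi$ is not constant. Let $\overline C\to P\to\PP^1_B$ be the Stein factorisation. By Zariski's Main Theorem \cite[III, 4.4.1]{EGA}, the quasi-finite locus of $\varphi$ is open and maps isomorphically onto an open subscheme of $P$. Let $C_1$ be the intersection of this locus with $C$. We regard $C_1$ as an open subscheme of $P$. It contains $c$ and the preimage $D$ of $\infty_B$. Hence $\Sigma=P-C_1$ is both proper and affine over $B$, so it is finite over $B$.

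The pullback $\mathcal L$ of $\cO(1)$ to $P$ is ample, and it has a section $s_\infty$ whose zero set is $D$. Choose a closed point $c_0$ of $(C_1-D)_b$ that is a specialisation of $c$. For large $N$ there is $s\in H^0(P,\mathcal L^N)$ such that
\begin{itemize}
\item $s$ vanishes at all points of $\Sigma_b$ and at no point of $D_b$;
\item the function $s/s_\infty^N$ and its relative differential are both non-zero at $c_0$.
\end{itemize}
Indeed, these conditions concern only the restriction of $s$ to the disjoint union of $\Sigma_b$, $D_b$ and the first infinitesimal neighbourhood of $c_0$ in $P_b$. They can be satisfied on this finite scheme, and Serre vanishing lifts the chosen section.

The sections $s$ and $s_\infty^N$ have no common zeros, because $D$ is finite over the local scheme $B$. They define a morphism $\pi=s/s_\infty^N\colon P\to\PP^1_B$, which is finite since $\mathcal L$ is ample. Put $\Theta=\A^1_B-\pi(\Sigma)$ and $\widetilde C=\pi^{-1}(\Theta)\subset C_1$. Then $c_0\in\widetilde C$ and $\pi$ is \'etale at $c_0$. So the same holds for the generisation $c$. A finite morphism of smooth relative curves is flat by the fibrewise criterion.
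\end{proof}

\subsection{Anchored schemes}

\begin{definition}
A scheme $X\in\Sm_S$ is \emph{anchored} if it is open in an affine $\widehat X\in\Sm_S$ that has a closed subscheme $D$, finite \'etale over $S$, with the following property. For every $x\in X$ over $s\in S$, the connected component of $x$ in $\widehat X_s$ meets $D$.
\end{definition}

The geometric components lying over a component of $\widehat X_s$ are conjugate. So if that component meets $D$, then each of them does. Hence being anchored is stable under base change. It also passes to open subschemes.

\begin{lemma}\label{lm:anchor}
Let $X\in\Sm_S$, and let $x\in X$ lie over $s\in S$. There is a Nisnevich neighbourhood $T$ of $s$ such that $x$ has an open neighbourhood in $X_T$ that is anchored over $T$.
\end{lemma}
\begin{proof}
We may assume that $X$ is affine. The component of $x$ in $X_s$ is smooth, so it has a closed point $y$ with residue field separable over $k(s)$. Lifts of a regular system of parameters of $\cO_{X_s,y}$ cut out, near $y$, a subscheme of $X$ that is \'etale over $S$. Over the henselisation of $\cO_{S,s}$ this subscheme has an open and closed finite part containing $y$ \cite[IV, 18.5.11]{EGA}. So for some $T$ there is a closed subscheme $D\subset X_T$ through $y$ that is finite \'etale over $T$.

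For a smooth morphism of finite type with a section, the union of the fibre components that meet the section is open \cite[IV, 15.6.5]{EGA}. Apply this to $X_T\times_TD\to D$ with the diagonal section, and take the image in $X_T$. It follows that the points of $X_T$ whose fibre component meets $D$ form an open set. This set contains $x$.
\end{proof}

\begin{proposition}\label{prop:pres}
Let $X$ be anchored and $x\in X$. For all large $m$, the point $\xi_m(x)$ has a monogenic open neighbourhood in $\A^m_X$.
\end{proposition}
\begin{proof}
It is enough to find one such $m$. Replacing $(\widehat X,D,x)$ by $(\A^1_{\widehat X},D\times0,\xi_1(x))$, we may assume that $x\notin D$ and that $k(x)$ is infinite. Passing to a connected component, we may assume that $\widehat X$ has constant relative dimension $d\geq1$.

\emph{Step 1: a family of curves through $D$.} Fix a closed embedding of $\widehat X$ in an affine space over $S$ with coordinates $y_1,\dots,y_e$, and fix finitely many generators $g_\alpha$ of the ideal of $D$. Let $\ell_1,\dots,\ell_r$ be the products of the $g_\alpha$ with the monomials of degree at most $2$ in the $y_i$. Let $B=\A_S^{r(d-1)}$, with coordinates $b_{ij}$, and put
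\[
\mathcal C=V\Bigl(\sum\nolimits_jb_{1j}\ell_j,\ \dots,\ \sum\nolimits_jb_{d-1,j}\ell_j\Bigr)\subset B\times_S\widehat X.
\]
This scheme contains $D_B$. Some $\ell_j$ is invertible near $x$. So over a neighbourhood of $x$ we can identify $\mathcal C$ with $\A^m_X$, where $m=(r-1)(d-1)$. Let $c=\xi_m(x)\in\mathcal C$, and let $b\in B$ be its image. We claim that $\mathcal C_b$ is a smooth curve in which the component of $c$ meets $D_b$.

Let $k$ be an algebraic closure of $k(x)$. Consider the finite reduced subscheme $\Lambda=D_k\sqcup\{x\}$ of $\widehat X_k$. Let $L\subset k^r$ be the hyperplane of those $(\beta_j)$ for which the function $\sum\beta_j\ell_j$ vanishes at $x$. All these functions vanish on $\Lambda$. Among them are $u,uy_1,\dots,uy_e$ for every $u=g_\alpha\cdot(y_i-y_i(x))$, and such $u$ generate the ideal of $\Lambda$. Hence $L$ defines an immersion of $\widehat X_k-\Lambda$ in a projective space, and it maps onto the cotangent space at each point of $\Lambda$.

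By Bertini's theorem \cite[6.10, 6.11]{Jou}, $d-1$ generic members of $L$ cut out a smooth geometrically irreducible curve in each component of $\widehat X_k-\Lambda$. Their differentials at the points of $\Lambda$ are independent. So they cut out a smooth geometrically irreducible curve in each component of $\widehat X_k$. In the component of $x$, this curve contains $x$ and a point of $D_k$. Now $L^{d-1}$ is the geometric fibre of $\mathcal C\to\widehat X$ over $x$, and its generic point lies over $c$. The claim follows.

\emph{Step 2: a finite morphism.} By the Jacobian criterion, $\mathcal C\to B$ is smooth of relative dimension one on an open neighbourhood $C$ of $\mathcal C_b$. After replacing $B$ by an affine open neighbourhood of $b$, we have $D_B\subset C$. Lemma \ref{lm:curve} gives a finite flat morphism $\pi\colon\widetilde C\to\Theta$ that is \'etale at $c$. Here $\widetilde C$ is smooth over $S$, and $\Theta$ is open in an affine space over $S$.

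\emph{Step 3: a generator.} Put $\omega=\pi(c)$. Let $R$ be the coordinate ring of the fibre $\pi^{-1}(\omega)$, and let $n$ be its dimension over $k(\omega)$. The geometric fibre is a finite subscheme of a smooth curve. So its coordinate ring is a product of truncated polynomial rings in one variable, and is generated by one element. Thus $\vartheta\mapsto1\wedge\vartheta\wedge\dots\wedge\vartheta^{n-1}$ is a non-zero polynomial map on $R$. The field $k(\omega)$ is infinite, because its finite extension $k(c)$ contains $k(x)$. Hence $R$ has a generator over $k(\omega)$.

Lift this generator and shrink $\Theta$ around $\omega$. By Nakayama's lemma, $\widetilde C\cong V(f)$ for a monic $f\in\cO(\Theta)[t]$. So every sufficiently small open neighbourhood of $c$ is monogenic.
\end{proof}

\section{\'Etale excision and motivic categories}\label{sect:main}

\subsection{Result for anchored schemes}

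Given $F\in\Hgp_\zar(S)$ and an \'etale neighbourhood $p\colon(X',Z')\to(X,Z)$, we define presheaves on $\Sm_X$ by
\begin{equation}\label{eq:E}
E(U)=F(U,U\times_XZ),\qquad E'(U)=F(U\times_XX',U\times_XZ').
\end{equation}
They are Zariski sheaves, and $p$ induces a map $E\to E'$.

\begin{proposition}\label{prop:anchored}
Let $S$ be affine, noetherian and of finite Krull dimension. Let $F\in\Hgp_\zar(S)$, and let $p\colon(X',Z')\to(X,Z)$ be an \'etale neighbourhood with $X$ and $X'$ anchored. Then $F(X,Z)\to F(X',Z')$ is an equivalence.
\end{proposition}
\begin{proof}
The Zariski $\infty$-topos of $X$ is hypercomplete \cite[7.2.4.17, 7.2.1.12]{Lur}, and $E$ and $E'$ are group-like. So it is enough to prove that $G_x=0$ for all $x\in X$, where $G$ is the kernel or the cokernel of $\pi_iE\to\pi_iE'$. This is clear for $x\notin Z$.

Let $x\in Z$, and let $x'\in Z'$ be the point over it. By Proposition \ref{prop:pres}, for some $m$ there are monogenic open neighbourhoods $U\subset\A^m_X$ of $\xi_m(x)$ and $U'\subset\A^m_{X'}$ of $\xi_m(x')$. Since $Z'\cong Z$, every sufficiently small affine open neighbourhood $U_1\subset U$ of $\xi_m(x)$ satisfies $U_1\times_XZ'\subset U'$. Apply Lemma \ref{lm:theory} and Proposition \ref{prop:mono} to the morphism $U'\cap(U_1\times_XX')\to U_1$. Together with (Exc), they give $G(U_1)=0$. Thus $G_{\xi_m(x)}=0$.

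The map $\pi_iE\to\pi_iE'$ is natural for framed correspondences over $X$. So $G$ is an additive $\A^1$-invariant presheaf on $\Corr^\fr_X$. Lemma \ref{lm:generic} over the base $X$ gives $G_x=0$.
\end{proof}

\subsection{Result over an arbitrary base}

\begin{theorem}\label{th:excision}
Let $S$ be qcqs and $F\in\Hgp_\zb(S)$. Then $F(X,Z)\to F(X',Z')$ is an equivalence for every \'etale neighbourhood $p\colon(X',Z')\to(X,Z)$, and $\Omega F$ is a Nisnevich sheaf.
\end{theorem}
\begin{proof}
For the first claim we may assume, by Lemma \ref{lm:approx}, that $S$ is affine of finite type over $\ZZ$.

For $x\in X-Z$ put $S_x=S$ and $U_x=X-Z$. For $x\in Z$, apply Lemma \ref{lm:anchor} to $x$ and to the point $x'\in Z'$ over it, and take a common Nisnevich neighbourhood $S_x$. We get anchored open neighbourhoods $U_x\subset X_{S_x}$ of $x$ and $U'_x\subset X'_{S_x}$ of $x'$. After shrinking them,
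\[
U_x\times_XZ'\subset U'_x\subset U_x\times_XX'.
\]

By Lemma \ref{lm:cover}, the family $\{U_x\to X\}$ is a $\zb$-covering. So the presheaves \eqref{eq:E} satisfy \v Cech descent for it. It remains to prove that $E(U)\simeq E'(U)$ for
\[
U=U_{x_0}\times_X\dots\times_XU_{x_n}.
\]
If $x_0\notin Z$, both spaces are contractible. Otherwise put $T=S_{x_0}\times_S\dots\times_SS_{x_n}$ and $U'=U\times_{U_{x_0}}U'_{x_0}$. The schemes $U$ and $U'$ are open in the base changes of $U_{x_0}$ and $U'_{x_0}$ to the affine scheme $T$. So they are anchored over $T$. We conclude by Zariski excision and Proposition \ref{prop:anchored}, applied to the restriction of $F$ to $\Corr^\fr_T$.

For the second claim we use the natural fibre sequence
\[
\Omega F(X)\to\Omega F(X-Z)\to F(X,Z)
\]
and the same sequence for $(X',Z')$. The latter identifies $\Omega F(X-Z)\times_{\Omega F(X'-Z')}\Omega F(X')$ with the fibre of $\Omega F(X-Z)\to F(X',Z')$. By the first claim this fibre is $\Omega F(X)$. So $\Omega F$ is $p$-excisive for every $p$.
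\end{proof}

\begin{corollary}\label{cor:stable}
Let $S$ be qcqs, and let $\Corr^\fr_S\to\mathcal K$ be a functor of $\infty$-categories. If the restriction to $\Sm_S$ of a presheaf of spectra on $\mathcal K$ is an $\A^1$-invariant $\zb$-sheaf, then it is a Nisnevich sheaf. In particular, all the equivalences of Theorem \ref{th:A} hold.
\end{corollary}
\begin{proof}
On $\Corr^\fr_S$ such a presheaf is a sequence of objects $F_n\in\Hgp_\zb(S)$ with $F_n\simeq\Omega F_{n+1}$. Each $F_n$ is a Nisnevich sheaf by Theorem \ref{th:excision}. Taking $\mathcal K=\Corr^\fr_S$ and $\mathcal K=\Cor_S$ gives the claims for $\SH^{S^1,\fr}$ and $\DM^\eff$. The claims for $\SH^\fr$ and $\DM$ follow termwise. Finally, $\SH(S)\simeq\SH^\fr_\nis(S)$ for every scheme $S$ by \cite[Theorem 18]{Hoy}.
\end{proof}

\begin{remark}
Suppose that $\Sm_S$ is replaced by the category of all separated finitely presented $S$-schemes. Then Theorem \ref{th:excision} holds with $\zar$ in place of $\zb$, over every $S$. Indeed, in Proposition \ref{prop:finite} the smoothness of $V(f)$ serves only to make $Y$ and $Y_2$ objects of the site. By the local structure of \'etale morphisms, Zariski locally on $X$ an open neighbourhood of $Z'$ in $X'$ has the form treated in that proposition. Zariski descent then gives $F(X,Z)\simeq F(X',Z')$. The next section shows that on the smooth site the base squares cannot be omitted.
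\end{remark}

\section{Zariski topology and unstable categories}\label{sect:sharp}

\subsection{A Zariski motive without Nisnevich descent}

For a ring $A$ and $a\in A$, put
\[
f_a=t^3-t^2-a,\qquad A'=A[t,1/f_a']/(f_a).
\]
Then $A'/aA'=A/aA$. So we get an \'etale neighbourhood $p_a\colon\Spec A'\to\Spec A$ of $V(a)$.

\begin{proposition}\label{prop:counter}
Let $\oo$ be a discrete valuation ring with fraction field $K$ and residue field $k$. Let $a\in\oo$ have odd valuation, and suppose that $f_a$ is irreducible over $K$. Then there is $(F_n)\in\DM_\zar(\oo)$ such that $F_0$ is not $p_a$-excisive.
\end{proposition}
\begin{proof}
Call a connected $W\in\Sm_\oo$ \emph{split} if $f_a$ has a root in $\cO(W)$. As $W$ is normal, this means that $f_a$ has a root in the function field of $W$. So $W$, its non-empty open subschemes and $\A^1_W$ are either all split or all non-split.

Let $\vartheta\in\cO(W)$ be a root, so that $\vartheta^2(\vartheta-1)=a$. The local ring of $W$ at a generic point of $W_k$ is a discrete valuation ring in which $a$ still has odd valuation. If $\vartheta$ were not a unit there, this valuation would be even. Hence $\vartheta-1$ vanishes at this point, and therefore on all of $W_k$.

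Let $W_1$ be connected and non-split with $(W_1)_k\neq\emptyset$, and let $W_2$ be split, with a root $\vartheta$. We claim that
\begin{equation}\label{eq:zero}
\Cor_\oo(W_1,W_2)=0.
\end{equation}
Suppose that an integral subscheme $\Gamma\subset W_1\times_\oo W_2$ is finite and surjective over $W_1$. The scheme $Y=V(f_a)\subset\A^1_{W_1}$ is integral, since a cubic without roots is irreducible. The morphism $(\pr_1,\vartheta)\colon\Gamma\to Y$ is finite and dominant, so it is surjective. On the closed fibre its image lies in the locus $t=1$. But $Y_k$ contains $(W_1)_k\times0$. This contradiction proves \eqref{eq:zero}.

For $W\in\Sm_\oo$ write $W_k=W^\sharp\sqcup W^\flat$, where $W^\sharp$ is the closed fibre of the union of the split components. The base change to $k$ of $\alpha\in\Cor_\oo(W_1,W_2)$ is a $2\times2$ matrix. Its entry $W_1^\flat\to W_2^\sharp$ is zero by \eqref{eq:zero}. So the entry $W_1^\sharp\to W_2^\sharp$ is compatible with composition, and we obtain a functor
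\[
\Phi\colon\Cor_\oo\to\Cor_k,\qquad W\mapsto W^\sharp.
\]
By the first paragraph, $\Phi$ preserves Zariski squares and commutes with $-\times\A^1$ and $-\times\Gm$.

Take $(E_n)\in\DM_\nis(k)$ with $E_0(\Spec k)\not\simeq0$, for instance the unit object. Then the presheaves $F_n=E_n\circ\Phi$ form an object of $\DM_\zar(\oo)$. The functor $\Phi$ takes $\Spec\oo'$ to $\Spec k$. It takes the other three corners of the square $p_a$ to $\emptyset$. So $F_0$ is not $p_a$-excisive.
\end{proof}

\begin{example}
The proposition applies to $\oo=\ZZ_{(p)}$ and $a=p$. The object $(F_n)$ vanishes on schemes over $\mathbb Q$. It is not a direct image from $\mathbb F_p$, because it distinguishes $\Spec\oo'$ from $\Spec\oo$. So the localisation theorem fails for $\DM_\zar$, as predicted in \cite{DS}.
\end{example}

\subsection{Classification of noetherian bases}

The next lemma is a variant of F.~K.~Schmidt's classical argument about fields with two valuations. We use that a noetherian local domain that is not a field is dominated by a discrete valuation ring of its fraction field \cite[II, 7.1.7]{EGA}.

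\begin{lemma}\label{lm:cubic}
Let $R$ be a noetherian local domain with fraction field $K\neq R$. Suppose that a discrete valuation $v_2$ of $K$ is negative on some $c\in R$. Let $v_1$ be a discrete valuation of $K$ dominating $R$. Then there is $a\in R$ such that $v_1(a)$ is odd and $f_a$ is irreducible over $K$.
\end{lemma}
\begin{proof}
The valuations $v_1$ and $v_2$ are distinct. By weak approximation, $(v_1,v_2)\colon K^\times\to\ZZ/2\times\ZZ/3$ is surjective. The image of $R-0$ is a submonoid that generates this finite group, so it is the whole group. Choose $a_0\in R$ with image $(1,1)$, and put $a=a_0c^{6N}$ for large $N$. Then $v_1(a)$ is odd, and $v_2(a)$ is negative and prime to $3$. A root $\vartheta\in K$ of $f_a$ would satisfy $3v_2(\vartheta)=v_2(a)$, which is impossible.
\end{proof}

\begin{theorem}\label{th:zar}
Let $S$ be noetherian, and let $\mathbf C$ be one of $\SH^{S^1,\fr}$, $\SH^\fr$, $\DM^\eff$, $\DM$. Then $\mathbf C_\nis(S)\simeq\mathbf C_\zar(S)$ if and only if all local rings of $S$ are henselian.
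\end{theorem}
\begin{proof}
The condition is sufficient by Lemma \ref{lm:trivial} and Corollary \ref{cor:stable}.

Suppose that a local ring $O$ of $S$ is not henselian. Choose a monic $f\in O[t]$ with a simple root in the residue field that does not lift to $O$. Let $\mathfrak n$ be the corresponding maximal ideal of $Q=O[t]/(f)$. Then $Q_{\mathfrak n}$ is a local ring of an \'etale $S$-scheme.

The subset $\Spec Q_{\mathfrak n}\subset\Spec Q$ is not stable under specialisation. Otherwise it would be a connected component, so $Q_{\mathfrak n}$ would be finite \'etale of rank one over $O$, and the root would lift. Hence there are primes $\mathfrak q\subset\mathfrak n$ and $\mathfrak n_2\supset\mathfrak q$ with $\mathfrak n_2\not\subset\mathfrak n$. The domain $R=(Q/\mathfrak q)_{\mathfrak n}$ is not a field. Let $v_2$ be a discrete valuation of its fraction field that dominates $(Q/\mathfrak q)_{\mathfrak n_2}$. The inverse of an element of $\mathfrak n_2-\mathfrak n$ lies in $R$, and $v_2$ is negative on it. Let $v_1$ and $a$ be as in Lemma \ref{lm:cubic}, and let $\oo$ be the valuation ring of $v_1$.

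Lifting $a$ to $Q_{\mathfrak n}$ and spreading out, we factor the morphism $g\colon\Spec\oo\to S$ through an affine scheme $T$, \'etale over $S$, such that $a$ comes from some $\tilde a\in\cO(T)$. Then $\Spec\oo$ is open and closed in $T\times_S\Spec\oo$. So the base change along $g$ of the square $p_{\tilde a}$ is the disjoint union of $p_a$ and another square.

Take $(F_n)$ from Proposition \ref{prop:counter}. Then $(g_*F_n)\in\DM_\zar(S)$, and $g_*F_0$ is not $p_{\tilde a}$-excisive. This settles the cases of $\DM$ and $\DM^\eff$. Restriction along $\Corr^\fr_S\to\Cor_S$ settles the other two.
\end{proof}

\begin{remark}
A ring $R$ as in Lemma \ref{lm:cubic} is not henselian, since $1$ is a simple root of $f_a$ in its residue field. Suppose that an integral separated noetherian scheme has two non-generic points $s_1\neq s_2$, ordered so that $s_2$ is not a generisation of $s_1$. Then a valuation centred at $s_2$ takes a negative value on the local ring at $s_1$. So this local ring is not henselian. It follows that a connected separated $S$ satisfies the condition of Theorem \ref{th:zar} exactly when it is henselian local of dimension at most one.

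For non-noetherian $S$ the condition remains sufficient for the two framed categories. We make no claim about its necessity in that case.
\end{remark}

\subsection{Unstable categories}

The presheaves $\Gm$ and $\mathbb N$ have transfers along finite locally free morphisms, given by norms and by sums weighted with degrees. In particular they have framed transfers.

\begin{theorem}\label{th:unstable}
Let $S$ be a non-empty qcqs scheme.
\begin{enumerate}
\item $\Hgp_\nis(S)\simeq\Hgp_\zf(S)$. If $\dim S=0$, then $\Hgp_\nis(S)\simeq\Hgp_\zar(S)$.
\item If $\dim S>0$, then some sheaf of abelian groups in $\Hgp_\zb(S)$ is not a $\zf$-sheaf.
\item Some sheaf of commutative monoids in $\HH^\fr_\zf(S)$ is not a Nisnevich sheaf.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Combine \eqref{eq:DS} with Lemmas \ref{lm:approx} and \ref{lm:trivial}.

For the other two parts we use the following square. Let $u$ be a unit on $X$, let $l$ be a prime number invertible on $X$, and let $Z\subset V(u-1)$. Let $X'$ be the open part of $V(t^l-u)\subset\A^1_X$ on which $1+t+\dots+t^{l-1}$ is invertible. Then $X'$ is an \'etale neighbourhood of $(X,Z)$ on which $u$ is an $l$-th power.

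(2) Choose an affine open $\Spec A\subset S$ with primes $\mathfrak p\subsetneq\mathfrak p'$ such that some prime number $l$ is invertible in $A$. Let $a\in\mathfrak p'-\mathfrak p$. Let $\oo$ be a valuation ring of an algebraic closure $K$ of $k(\mathfrak p)$ that dominates $(A/\mathfrak p)_{\mathfrak p'}$, and let $g\colon\Spec\oo\to S$ be the induced morphism. All local rings of $\Spec\oo$ are henselian, so $\zb=\zar$ over $\oo$. Every object of $\Sm_\oo$ is a finite disjoint union of normal integral schemes. Define $F\subset\Gm$ componentwise, by putting for connected $W$
\[
F(W)=\begin{cases}
\{v^l: v\in\cO(W)^\times\}&\text{if $W$ has non-empty closed fibre},\\
\cO(W)^\times&\text{otherwise}.
\end{cases}
\]

We check that $F$ is stable under transfers. Let $W_1\leftarrow T\to W_2$ be a span with $W_1$ and $W_2$ connected, and with $T$ non-empty and finite locally free over $W_1$. If $W_1$ has non-empty closed fibre, then so do $T$ and $W_2$. It remains to note that the norm of an $l$-th power is an $l$-th power.

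The presheaf $F$ is $\A^1$-invariant. It is a Zariski sheaf, because on a normal integral scheme a unit that is generically an $l$-th power is an $l$-th power. Thus $g_*F\in\Hgp_\zb(S)$.

Now take $u=1+ay$, $X=\Spec A[y,u^{-1}]$ and $Z=V(a)$. The square above is then a $\tf$-square. The unit $u$ lies in $g_*F(X')$. It lies in $g_*F(X-Z)$, because $a$ is not invertible in $\oo$. It does not lie in $g_*F(X)$, because $X_\oo$ is connected with non-empty closed fibre and $1+ay$ is not an $l$-th power in $K(y)$.

(3) Let $g\colon\Spec k\to S$ be a point, and let $l$ be a prime number invertible on an affine neighbourhood $\Spec A$ of it. For connected $W\in\Sm_k$, let $F(W)\subset\mathbb N\times\cO(W)^\times$ consist of
\begin{itemize}
\item the pair $(0,1)$;
\item the pairs $(1,v)$ such that $v-1$ is a unit or $v$ is an $l$-th power;
\item all pairs $(n,v)$ with $n\geq2$.
\end{itemize}
This is an $\A^1$-invariant Zariski sheaf, by normality as in (2).

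A transfer to a connected scheme takes a family of pairs $(n_i,v_i)$ to $(\sum d_in_i,\prod N_i(v_i))$. Here $N_i$ is the norm along a non-empty part of the span, and $d_i\geq1$ is the degree of that part. If $\sum d_in_i=0$, then all $v_i$ equal $1$. If $\sum d_in_i=1$, then one index has $d_i=n_i=1$ and the others have $v_i=1$, so the result is a pullback of one pair $(1,v_i)$. Hence $F$ is stable under transfers. Since $\zf=\zar$ over $k$, we get $g_*F\in\HH^\fr_\zf(S)$.

Take $X=\Spec A[u,u^{-1}]$ and $Z=V(u-1)$. The pair $(1,u)$ lies in $g_*F(X')$ and in $g_*F(X-Z)$, but not in $g_*F(X)$.
\end{proof}

\end{document}
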